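\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Jarnik}{Jarn\'{\i}k}

\begin{document}

\title{A Short Proof of the Characterization of the\\
Irrationality Exponents of Computable Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Mathematics Subject Classification: Primary: 11J82, Secondary: 11J04, 03D78.

\bigskip\bigskip

Given a real number $x$, consider the real numbers $z$ such that infinitely many
pairs of integers $(p,q)$, with $q$ positive, solve
\[
0<|x-p/q|<1/q^z.
\]
Their supremum $\mu(x)$ is called the irrationality exponent of~$x$.
\citet{Jar31} obtained numbers with any prescribed exponent greater than~$2$ as
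continued fractions in which each partial quotient is close to a fixed power of
the preceding denominator.

A sequence of rational numbers is computable when some algorithm returns its
$j$-th term on input~$j$. A real number $x$ is computable when one such sequence
$(r_j)_{j\geq1}$ satisfies $|x-r_j|<2^{-j}$ for all~$j$. \citet*{BBS16} determined
the values that $\mu$ takes on these numbers.

\begin{theorem}[Becher, Bugeaud and Slaman]\label{main}
  Let $a\geq2$ be a real number. There is a computable real number $x$ with
  $\mu(x)=a$ if and only if there is a computable sequence $(a_n)$ of rational
  numbers with $\limsup_{n\to\infty}a_n=a$.
\end{theorem}

We give a self-contained proof of about one page. All that it takes from number
theory is that an integer coprime to $q$ is invertible modulo~$q$.

Both implications use the following rewording of the definition. For $x$
irrational and $q\geq2$ an integer, define the real number $e(q)$ by
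\[
\min_{p\in\Z}|x-p/q|=1/q^{e(q)}.
\]
For fixed $z$, each denominator contributes only finitely many pairs $(p,q)$ to
the definition of $\mu(x)$, and a denominator $q\geq2$ contributes at least one
exactly when $z<e(q)$. Hence
\begin{equation}\label{limsup}
  \mu(x)=\limsup_{q\to\infty}e(q).
\end{equation}

This already proves the ``only if'' part of Theorem~\ref{main}. Let $x$ be
computable with $\mu(x)=a\geq2$. Then $x$ is irrational, because a rational
number $u/v$ is at distance at least $1/|vq|$ from any other rational number
$p/q$, and so has exponent at most~$1$. Replacing $x$ by $r_j$ changes
$\min_p|x-p/q|$ by less than $2^{-j}$, so we can compute this minimum from $q$ to
any precision. As it is positive, we can do the same for its logarithm. Thus we
can compute from $q$ a rational number $a_q$ with $|a_q-e(q)|<1/q$, and
\eqref{limsup} gives $\limsup_{q\to\infty}a_q=a$.

\citet{BBS16} reach this implication through Roth's theorem and computability
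relative to the halting problem. For the converse they have two arguments. One
quotes the formula of \citet{Bug08} for the exponent of a lacunary series
$\sum_j b^{-n_j}$, which depends on the continued fraction expansions described
by \citet{Sha82}. The other finds $x$ in a fractal of \Jarnik's, using the prime
number theorem and measure estimates. A third argument can be assembled from the
literature: let the power in \Jarnik's continued fraction vary from step to step,
and apply the formula for $\mu(x)$ in terms of convergents
\citep[Theorem~1]{Son04}. \citet*{BHL23} control the exponent in this way in their
study of its Borel complexity. That formula in turn rests on two-sided estimates
for the convergents and on Legendre's theorem that every sufficiently good
approximation is a convergent.

We keep \Jarnik's idea of making each denominator close to a power of the previous
one, but we need neither an expansion of $x$ nor a description of its good
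approximations. We pass from each fraction to a Farey neighbour on its right,
and a single triangle inequality then handles all rational numbers at once. This
use of the triangle inequality is classical. The closest instance known to us is
the second case in the proof of Theorem~4 of \citet{DS22}, a general formula that
also covers the numbers constructed here. In our setting no division into cases
is needed, and none of the results just cited is used.

Allowing two neighbours at each step gives a Cantor set, as the second argument
of \citet{BBS16} does. In theirs almost every point has the prescribed exponent.
In ours every point does.

\begin{corollary}\label{cantor}
  If a real number $a\geq2$ is the upper limit of a computable sequence of
  rational numbers, then some computable binary tree of nested rational intervals
  defines a Cantor set all of whose points have irrationality exponent~$a$.
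  Infinitely many of these points are computable.
\end{corollary}

All the estimates that we need are in the following lemma.

\begin{lemma}\label{neighbours}
  Let $(a_n)_{n\geq1}$ be a sequence of real numbers, each at least~$2$. Let $p_n$
  and $q_n$ be integers such that $p_1=1$, $q_1=2$ and, for $n\geq1$,
  \begin{equation}\label{step}
    p_{n+1}q_n-p_nq_{n+1}=1
    \qquad\text{and}\qquad
    4q_n^{a_n-1}\leq q_{n+1}<6q_n^{a_n-1}.
  \end{equation}
  Then $p_n/q_n$ converges to a number $x$ such that $|x-p_n/q_n|<2^{-n}$ for
  all~$n$ and $\mu(x)=\limsup_{n\to\infty}a_n$.
\end{lemma}

\begin{proof}
  By \eqref{step}, each $p_n/q_n$ is in lowest terms and $q_{n+1}\geq4q_n$. The
  increments $p_{n+1}/q_{n+1}-p_n/q_n=1/(q_nq_{n+1})$ are positive, and each is
  less than half of the one before. So the limit $x$ exists and
  \begin{equation}\label{near}
    0<x-\frac{p_n}{q_n}<\frac{2}{q_nq_{n+1}}\leq\frac{1}{2q_n^{a_n}}
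    \leq\frac{1}{2q_n^{2}}<2^{-n}.
  \end{equation}
  Now take any integers $p$ and $q\geq2$, and let $n$ be such that
  $q_n\leq q<q_{n+1}$. Since $p_{n+1}/q_{n+1}$ is in lowest terms, it differs from
  $p/q$, and therefore by at least $1/(qq_{n+1})$. By \eqref{near} at the index
  $n+1$, and because $q_{n+1}<6q^{a_n-1}$,
  \begin{equation}\label{far}
    \left|x-\frac pq\right|>\frac{1}{qq_{n+1}}-\frac{1}{2q_{n+1}^2}
    >\frac{1}{2qq_{n+1}}>\frac{1}{12q^{a_n}}.
  \end{equation}
  In particular, $x$ is irrational. From \eqref{near} and \eqref{far} we read that
  \[
  a_n<e(q_n)\leq\max_{q_n\leq q<q_{n+1}}e(q)<a_n+\frac{\log12}{\log q_n}.
  \]
  Taking upper limits and using \eqref{limsup}, we get
  $\mu(x)=\limsup_{n\to\infty}a_n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
  The ``only if'' part was proved after \eqref{limsup}. Conversely, let
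  $(a_n)_{n\geq1}$ be a computable sequence of rational numbers with upper limit
  $a\geq2$. Replacing $a_n$ by $\max(a_n,2)$ preserves these properties, so we
  assume that $a_n\geq2$ for all~$n$.

  Start from $p_1=1$ and $q_1=2$. Given coprime $p_n$ and $q_n$, the integers $m$
  for which $q_n$ divides $p_nm+1$ form a residue class modulo~$q_n$. Let
  $q_{n+1}$ be the least of them with $m\geq4q_n^{a_n-1}$, and let
  \[
  p_{n+1}=(p_nq_{n+1}+1)/q_n.
  \]
  Then $q_{n+1}<4q_n^{a_n-1}+q_n\leq5q_n^{a_n-1}$, so \eqref{step} holds, and
  $p_{n+1}$ and $q_{n+1}$ are again coprime. The recursion is computable: if
  $a_n-1=u/v$ with $u$ and $v$ positive integers, then the inequality to be tested
  on a positive integer $m$ is $m^v\geq4^vq_n^u$. By Lemma~\ref{neighbours}, the
  limit of $p_n/q_n$ is computable and has irrationality exponent~$a$.
\end{proof}

\section{Proof of Corollary~\ref{cantor}}

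\begin{proof}[Proof of Corollary~\ref{cantor}]
  In the recursion above, allow as $q_{n+1}$ both the value $q'$ chosen there and
  $q''=q'+q_n$, with the corresponding numerators $p'$ and~$p''$. Since
  $q''<6q_n^{a_n-1}$, both choices satisfy \eqref{step}. This gives a computable
  binary tree of fractions. To each of its nodes $p/q$ attach the interval
  \[
  I(p/q)=\left[\frac pq,\ \frac pq+\frac{1}{2q^2}\right].
  \]
  The intervals $I(p'/q')$ and $I(p''/q'')$ lie in $I(p_n/q_n)$, because
  $1/(q_nm)+1/(2m^2)<1/(2q_n^2)$ for $m\geq4q_n$. They are disjoint, because
  \[
  \frac{p'}{q'}-\frac{p''}{q''}=\frac{1}{q_nq'}-\frac{1}{q_nq''}
  =\frac{1}{q'q''}>\frac{1}{2(q'')^2}.
  \]
  The lengths tend to~$0$, so the intervals define a Cantor set, whose points are
  the limits of the fractions along the branches of the tree. By
  Lemma~\ref{neighbours}, each of these points has irrationality exponent~$a$, and
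  each of the infinitely many computable branches gives a computable point.
\end{proof}

\end{document}
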